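\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Non-universal contour lines of discrete scale invariant rough surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the roughness exponent $H$ of a $2d$ Weierstrass-Mandelbrot surface does not determine the fractal dimension $D_f$ of its contour lines. Elementary arguments confine $D_f$ to the interval $[1,2-H]$. For every $0<H<1$, every scale ratio $\gamma>1$ and every number $M\ge2$ of ridge directions, we place $D_f$ arbitrarily close to any point of this interval by changing only the smooth periodic profile of the surface. The same range occurs among isotropic surfaces with exactly the covariance of the fractional Brownian surface. For the harmonic profile with two directions we also prove that $D_f\to1$ as $\gamma\to\infty$. Hence neither $D_f=(3-H)/2$ nor any other function of $H$ describes these surfaces.
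\end{abstract}

\maketitle

\section{Introduction}

A system has discrete scale invariance (DSI) when it is reproduced by dilations with one preferred ratio $\gamma$. This symmetry appears in growth, rupture and disordered media, see \cite{Sornette} for a review. Its basic example is the Weierstrass-Mandelbrot (WM) function \cite{BL}. The two dimensional version \cite{AB} is a standard model of a rough surface: copies of a periodic profile $G$ are added in $M$ directions and at all scales $\gamma^{-n}$.

The contour lines of self-affine surfaces are usually assumed to depend only on the roughness exponent $H$. For the dimension of one contour, Isichenko and Kalda proposed $D_f=(10-3H)/7$ \cite{IK}. Kondev and Henley conjectured that the loop correlation exponent is always $x_l=1/2$, which gives $D_f=(3-H)/2$ \cite{KH,KHS}. Ghasemi Nezhadhaghighi and Rajabpour \cite{GR} simulated WM surfaces with two profiles, $M=20$ and $\gamma=1.5$. They found agreement with \cite{KH} and concluded that the contour exponents are insensitive to $G$ and $\gamma$.

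Other work questions the formula but retains the dependence on $H$ alone. Pete \cite{Pete} proved that the contours of a sum of two random walks, for which $H=1/2$, have length exponent $(1+\sqrt{17})/4\approx1.281$. Mandre and Kalda \cite{MK} measured $1.2820\pm0.0008$ on isotropic surfaces with $H=1/2$. They rejected $x_l=1/2$ and concluded that the additive and isotropic models belong to one universality class. Universality is also supported by simulations of non-Gaussian growth models \cite{HRMV} and of different laws for the Fourier coefficients \cite{CLAH}. Numerical departures are known for multifractal and gradient-limited surfaces \cite{Hmulti,Kalda}, which have no single roughness exponent. Recent theorems on the dimensions attainable by level sets \cite{DCM,ES} concern the whole level set and not its connected components.

Here we prove that universality fails for WM surfaces at every $H$, and we find the closure of the set of possible dimensions. It is the whole interval $[1,2-H]$, even when $\gamma$ and $M$ are fixed, for instance at the values used in \cite{GR}.

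Several ideas behind the proof have precedents. Treating coarse scales as a slope on which fine scales deform the contour goes back to \cite{IK}, and the contrast between open channels and closed cells in periodic potentials is reviewed in \cite{Isichenko}. Pete \cite{Pete} confines contours by straight lines through extrema. Alternating shear layers at widely separated scales appear, for another purpose, in \cite{AV}.

The paper is organized as follows. Section II defines the surfaces. Section III recalls the scaling laws and states our results. Section IV contains the proofs, and the last section discusses their scope.

\section{Definition of the 2d Weierstrass-Mandelbrot surfaces}

Fix $0<H<1$, $\gamma>1$ and $M\ge2$, and put $e_m=(\cos\frac{\pi m}{M},\sin\frac{\pi m}{M})$ for $1\le m\le M$. All directions have equal amplitude. The profile $G$ is smooth with period 1, and the phases $\phi_{n,m}$, $n\in\mathbb Z$, are independent and uniform on $[0,1)$. A phase can shift the profile, as in \cite{MW,Hunt}, or multiply it, as in \cite{GR}:
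\begin{align}
\text{model A:}\quad h(x)&=\sum_{n,m}\gamma^{-nH}\big[G(\gamma^ne_m\cdot x+\phi_{n,m})-G(\phi_{n,m})\big],&&G\text{ real},\\
\text{model B:}\quad h(x)&=\mathrm{Re}\sum_{n,m}\gamma^{-nH}G(\gamma^ne_m\cdot x)\,e^{2\pi i\phi_{n,m}},&&G(0)=0 .
\end{align}
In both models $\gamma^Hh(x/\gamma)$ has the same law as $h(x)$. The \emph{harmonic surface}, the main example of \cite{GR}, is model B with $G(t)=1-e^{2\pi it}$. It has the same law as model A with $G(t)=\cos2\pi t$, and we use the latter form.

We write $h(x)=\sum[f_{n,m}(x)-f_{n,m}(0)]$, where $f_{n,m}$ is $\gamma^{-nH}$ times a periodic function of $\gamma^ne_m\cdot x$. We call $f_{n,m}$ the \emph{layer} $(n,m)$ and $n$ its \emph{order}. The part of the surface coarser than order $n$ is the $C^1$ function
\[
h_{<n}=h-\sum_{j\ge n}\sum_mf_{j,m}.
\]
All our profiles satisfy $|G|\le2$. Summing geometric series gives
\begin{equation}\label{basic}
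|h-h_{<n}|\le S\gamma^{-nH},\quad S=\frac{2M}{1-\gamma^{-H}},\qquad |\nabla h_{<n}|\le C\|G'\|_\infty\gamma^{(n-1)(1-H)} .
\end{equation}
In particular $h$ is uniformly H\"older continuous with exponent $H$.

We use the coordinates $u=e_1\cdot x$, $v=e_2\cdot x$ and measure distances in the maximum norm of $(u,v)$. Then $e_m\cdot x=\lambda_mu+\mu_mv$, where $(\lambda_1,\mu_1)=(1,0)$, $(\lambda_2,\mu_2)=(0,1)$, and $\lambda_m\mu_m\ne0$ for $m\ge3$.

\section{Scaling laws of the contour lines}

A \emph{contour} at level $c$ is a connected component of $\{h=c\}$ with more than one point. Let $\underline D(c)$ be the supremum of the Hausdorff dimensions of the contours at level $c$. Let $\overline D(c)$ be the supremum of the upper box dimensions of their bounded parts. Then $\underline D\le\overline D$, and these are our two versions of $D_f$. Bounding the first from below and the second from above makes the results independent of the choice.

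The heuristic scaling theory of \cite{KH} relates $D_f$ to the length distribution exponent $\tau$ and to $x_l$ by
\begin{equation}\label{KH}
D_f(\tau-1)=2-H,\qquad D_f(3-\tau)=2-2x_l .
\end{equation}
We do not use these relations in the proofs. Two bounds hold without them. Every contour has dimension at least 1, since it is connected. Also $\overline D(c)\le2-H$ for almost every $c$, by Lemma \ref{first} below. Our main result says that nothing more can be deduced from $H$, $\gamma$ and $M$.

\begin{theorem}\label{T1}
Fix any $0<H<1$, $\gamma>1$ and $M\ge2$. For every $D\in[1,2-H]$ and $\varepsilon>0$ there is a $C^\infty$ periodic profile $G$ such that in model A, almost surely,
\[
D-\varepsilon\le\underline D(c)\le\overline D(c)\le D+\varepsilon
\]
for Lebesgue almost every level $c$. The first inequality holds for every level.
\end{theorem}

Model B is also non-universal for all $H,\gamma,M$, by parts (a) and (b) of the next theorem. Part (c) shows that the formula $(3-H)/2$ fails even for the harmonic surface.

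\begin{theorem}\label{T2}
Fix any $0<H<1$, $\gamma>1$ and $M\ge2$, and consider model B.

(a) For every $\varepsilon>0$ there is a $C^\infty$ profile such that, for every choice of the phases, $\underline D(c)\ge2-H-\varepsilon$ on a dense open subset of the range of $h$.

(b) For the harmonic surface there is $\varepsilon_0=\varepsilon_0(H,\gamma,M)>0$ such that, almost surely, $\overline D(c)\le2-H-\varepsilon_0$ for almost every $c$.

(c) For the harmonic surface with $M=2$ and $\gamma\ge3$, almost surely for almost every $c$,
\[
\overline D(c)\le1+\frac{\log(C\log\gamma)}{\log\gamma},
\]
where $C$ depends only on $H$.
\end{theorem}

\begin{corollary}
The conclusion of Theorem \ref{T1} can be realized by an isotropic, $H$-self-similar surface with stationary increments whose covariance is exactly that of the fractional Brownian surface.
\end{corollary}

\pf Take $\hat h(x)=\gamma^{-UH}h(\gamma^UOx)$, with $U$ uniform on $[0,1)$ and $O$ a uniform rotation, independent of each other and of $h$. Its contours are similar to those of $h$. Model A has centered stationary increments and DSI, so $\hat h$ has centered stationary increments and is isotropic and self-similar under all dilations. Hence $\mathbb E[\hat h(x)-\hat h(y)]^2$ is a positive constant times the Euclidean distance to the power $2H$. Normalize this constant. \epf

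All upper bounds will come from the following first moment estimate.

\begin{lemma}\label{first}
Suppose that for each integer $n_1$ there are jointly measurable events $E_N(x,c)$ with these properties for large $N$. The event $E_N(x,c)$ occurs whenever $x$ is within $\gamma^{-N}$ of a contour at level $c$ of diameter greater than $4\gamma^{-n_1}$, and
\[
\int\mathbb P(E_N(x,c))\,dc\le C\gamma^{-\beta N}
\]
with $C$ independent of $x$ and $N$. Then almost surely $\overline D(c)\le2-\beta$ for almost every $c$.
\end{lemma}

\pf Let $V_N(c)$ be the area of the set of $x$ in a fixed square for which $E_N(x,c)$ occurs. For $\beta'<\beta$, Fubini's theorem shows that $\sum_N\gamma^{\beta'N}V_N(c)$ is finite almost surely for almost every $c$. Inside the square, the $\gamma^{-N}$-neighborhood of these contours then has area $O(\gamma^{-\beta'N})$, so their upper box dimension is at most $2-\beta'$. Take countably many squares, values of $n_1$ and values of $\beta'$. \epf

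The event $|h(x)-c|\le C\gamma^{-NH}$ gives $\beta=H$, which is the general bound quoted above.

\section{Analytical results}

Our profiles are combs: narrow packets of fine teeth, separated by flat stretches. A contour that meets a packet on a gentle slope must run back and forth along the teeth. The side of each tooth then serves as the gentle slope for a much finer packet in another direction. The fraction of the period occupied by packets sets the dimension. We first define the combs, then prove matching lower and upper bounds, and finally treat the harmonic surface.

\subsection{Comb profiles}

Below, $C$ denotes constants depending only on $H,\gamma,M$, unless stated otherwise. Choose an integer $L$ so large that, with $r=4M(2L+1)$,
\begin{equation}\label{L}
S\gamma^{-LH}\le\tfrac13,\qquad C_*r\gamma^{-L}\le\tfrac18 .
\end{equation}
Here $C_*$ is a constant from the proof of Lemma \ref{select} that depends only on $H,\gamma,M$. Next choose distinct $\theta_1,\dots,\theta_r\in(0,1)$ such that
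\begin{equation}\label{generic}
\rho(\theta_i-\theta_{i'})-(\theta_l-\theta_{l'})\notin\mathbb Z\qquad\text{for all }i\ne i'\text{ and all }l,l',
\end{equation}
whenever $\rho\notin\{0,1,-1\}$ is one of the numbers $\gamma^j\lambda_m$, $\gamma^j\mu_m$ with $|j|\le L$. Almost every choice works, since these are finitely many linear forms, each with a nonzero coefficient of $\theta_i$. Put $\Theta=\{\theta_1,\dots,\theta_r\}+\mathbb Z$. Constants $C_L$ may also depend on $L$ and $\Theta$.

Fix $0<a<1-H$ and let $k$ be a large integer. The notation $o(1)$ refers to $k\to\infty$ and is uniform in the phases. Set
\begin{equation}\label{param}
q=\gamma^k,\qquad \eta=q^{-(1-H)},\qquad w=q^{-a}.
\end{equation}
Let $1/\sigma$ be an even integer nearest to $k/\eta$, and set
\[
\ell=\sigma/\eta,\qquad j_*=\lfloor\log_\gamma(\sqrt w/\sigma)\rfloor .
\]
Then $\ell\sim1/k$ and $L<j_*<k$. The quantities $\eta$, $w$, $\sigma/w$, $1/(\sigma q)$ and $\gamma^{-j_*}$ are exponentially small in $k$.

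Let $\chi$ be a smooth function of period 1 with $0\le\chi\le1$ and $|\chi'|\le4/w$. It equals 1 within distance $w/2$ of $\Theta$ and vanishes at distance $w$ or more from $\Theta$. The comb profiles are
\begin{equation}\label{combs}
G_A(t)=\chi(t)\,[1+\cos(\pi t/\sigma)],\qquad G_B(t)=\chi(t)\,e^{i\pi t/\sigma}.
\end{equation}
Their derivatives are bounded by $4/\sigma$. In both models the layers have the form
\begin{equation}\label{layer}
f_{n,m}=\gamma^{-nH}\chi(t_{n,m})\,[\,b+\cos(\pi t_{n,m}/\sigma+\psi_{n,m})\,],\qquad t_{n,m}(x)=\gamma^ne_m\cdot x+\varphi_{n,m}.
\end{equation}
Model A has $b=1$, $\varphi=\phi$, $\psi=0$, and model B has $b=0$, $\varphi=0$, $\psi=2\pi\phi$.

A \emph{packet} of a layer is an interval of values of $e_m\cdot x$ on which $t_{n,m}$ is within $w$ of one point of $\Theta$. A \emph{flank} is an interval of length $\sigma\gamma^{-n}$ on which $\chi=1$ and the cosine runs between $1$ and $-1$. The corresponding ends are its \emph{crest} and \emph{trough}. Each packet contains $K=\lceil w/(2\sigma)\rceil$ consecutive flanks.

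\subsection{Lower bound on the fractal dimension}

This subsection is deterministic: the phases $\varphi,\psi$ in (\ref{layer}) are arbitrary. Put $Z=\lceil wq^{2-H}/160\rceil$, so that $\log Z/\log q=2-H-a+o(1)$.

\begin{proposition}\label{lower}
For large $k$ and all phases, every disc has the following property. For each $c$ in some open interval, a single contour at level $c$ meets the disc in a set of Hausdorff dimension at least $\log Z/\log q$.
\end{proposition}

We build a Cantor set out of teeth of orders $n,n+k,n+2k,\dots$, alternating between the directions 1 and 2. The main task is to keep all the other layers out of the way.

\subsubsection{Avoiding the other layers}

\begin{lemma}\label{count}
Let $t_1,\dots,t_Q$ be monotone, with successive gaps between $s/C_0$ and $C_0s$, and let $\delta\le1$. The fraction of these points within $\delta$ of $\Theta$ is at most
\begin{equation}\label{frac}
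Cr(\delta+s)\Big(1+\frac1{Qs}\Big),
\end{equation}
where $C$ depends only on $C_0$.
\end{lemma}

\pf At most $r(C_0Qs+3)$ points of $\Theta$ are within $\delta$ of the interval spanned by the sequence. Each is within $\delta$ of at most $2C_0\delta/s+1$ terms. Multiply and divide by $Q$. \epf

Define the clearances
\[
d_j=\sigma\gamma^{(L-j)H},\qquad\text{so that}\quad d_j\ge\ell/q\quad\text{for }j\le k+L .
\]

\begin{lemma}\label{select}
Let $J$ be an interval of length $\ell/10$, and let $\xi:J\to\mathbb R$ be $C^1$ with $\eta/2\le|\xi'|\le2\eta$. Then $J$ contains $Z$ flanks $\tilde J$ of the layer $(k,2)$ with the following properties, where $v_0$ is the midpoint of $\tilde J$ and $x_0=(\xi(v_0),v_0)$.

(i) Every layer $(j,m)$ with $L<j\le k+L$ vanishes within distance $d_j$ of $x_0$, except for $(k,2)$ and possibly the layers $(j,1)$ with $j\le j_*$.

(ii) Every layer $(k+j,2)$ with $L<j\le j_*$ vanishes on $\mathbb R\times\tilde J$.
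\end{lemma}

\pf We first select packets, and then flanks inside them.

The interval $J$ contains $Q=\lceil\ell q/20\rceil$ consecutive periods of the layer $(k,2)$. The centers of their packets are $v_{p,i}=(p+\theta_i)/q+\text{const}$, with $1\le p\le Q$ and $1\le i\le r$. Put $x_{p,i}=(\xi(v_{p,i}),v_{p,i})$. Say that a layer $(j,m)$ to be avoided in (i) \emph{spoils} the packet $(p,i)$ if $t_{j,m}(x_{p,i})$ is within
\[
\delta_j=C_L\big(w+\sigma\gamma^{j(1-H)}\big)
\]
of $\Theta$. Every flank of the packet has $|x_0-x_{p,i}|\le w/q$. So, for a suitable $C_L$, a layer that does not spoil the packet satisfies (i) for all its flanks. Note that
\[
\sum_{0<j\le k+L}\delta_j\le C_L(kw+\ell)=o(1).
\]
For fixed $i$, the mean value theorem shows that the successive differences of $p\mapsto t_{j,m}(x_{p,i})$ are
\begin{equation}\label{diff}
\gamma^{j-k}(\mu_m+\lambda_m\xi'),
\end{equation}
with $\xi'$ evaluated at intermediate points. The sign of $\xi'$ is constant. There are three cases.

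\emph{Case 1: $m\ne1$ and $L<j<k-L$.} Here $\mu_m\ne0$, so Lemma \ref{count} applies with $s=\gamma^{j-k}$ and with $C_0$ independent of $L$. We have $Qs\ge\ell\gamma^j/20$. Expanding (\ref{frac}) gives four sums over $j$:
\[
\sum\delta_j=o(1),\qquad\sum s\le C\gamma^{-L},\qquad\sum\frac{\delta_j}{Qs}\le C_L\frac{w+\sigma}{\ell}=o(1),\qquad\sum\frac1Q=o(1).
\]
These layers together spoil a fraction at most $C_*r\gamma^{-L}+o(1)$ of the packets.

\emph{Case 2: $m=1$ and $j_*<j\le k+L$.} Now $s=\gamma^{j-k}\eta$ and $Qs\ge\sigma\gamma^j/20$. We have $\sum s\le C_L\eta$ and
\[
\sum\frac{\delta_j}{Qs}\le C_L\sum_{j>j_*}\Big(\frac{w}{\sigma\gamma^j}+\gamma^{-jH}\Big)\le C_L\big(\sqrt w+\gamma^{-j_*H}\big).
\]
The other two sums are as before. These layers spoil a fraction $o(1)$.

\emph{Case 3: $m\ne1$, $|j-k|\le L$ and $(j,m)\ne(k,2)$.} Put $\rho=\gamma^{j-k}\mu_m\ne0$.

If $\rho=\pm1$, then $m\ge3$ and $\lambda_m\ne0$. Subtracting the integer $\rho p$ from $t_{j,m}(x_{p,i})$ does not change its distance to $\Theta$. By (\ref{diff}) it leaves a monotone sequence with gaps comparable to $\eta$. Since $Q\eta\ge\sigma q/20\to\infty$, Lemma \ref{count} shows that the layer spoils a fraction $o(1)$.

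If $\rho\ne\pm1$, then
\[
t_{j,m}(x_{p,i})-t_{j,m}(x_{p,i'})=\rho(\theta_i-\theta_{i'})+o(1).
\]
Since $\delta_j=o(1)$, condition (\ref{generic}) prevents the layer from spoiling two packets of the same period. It therefore spoils a fraction at most $1/r$. Case 3 contains at most $M(2L+1)=r/4$ layers, so it contributes at most $1/4+o(1)$.

By (\ref{L}), at least $rQ/2$ packets are spoiled by no layer.

Fix such a packet and consider its $K$ consecutive flanks. At their midpoints, the values of $t_{k+j,2}$ form a progression with step $s=\gamma^j\sigma$. A flank satisfies (ii) for this $j$ if the value is farther than $w+s$ from $\Theta$. By Lemma \ref{count}, the fraction of flanks that fail for some $L<j\le j_*$ is at most
\[
Cr\sum_{L<j\le j_*}\Big(w+\gamma^j\sigma+\gamma^{-j}+\frac{\sigma}{w}\Big)\le C_*r\gamma^{-L}+o(1)\le\frac12 ,
\]
where we used $\gamma^{j_*}\sigma\le\sqrt w$. This leaves at least $rQK/4\ge wq^{2-H}/160$ flanks. \epf

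\subsubsection{Cells}

Let $R=I\times J$ be a closed rectangle in the $(u,v)$ plane with $|I|=\sigma$ and $|J|=\ell/10$. Write $B=h_{<0}$ and $T=f_{0,1}$. We call $R$ a \emph{cell} of order 0 for the level $c$ if the following hold on $R$.
\begin{enumerate}
\item[(C1)] $I$ is a flank of the layer $(0,1)$.
\item[(C2)] All other layers of orders $0,\dots,L$ vanish, and so do the layers $(j,1)$ with $L<j\le j_*$.
\item[(C3)] $|\partial_uB|\le1/\ell$ and $2/\ell\le|\partial_vB|\le4/\ell$.
\item[(C4)] $|B+b-c|\le1/3$.
\end{enumerate}
Cells of order $n$ are defined by applying these conditions to $\gamma^{nH}h(\gamma^{-n}x)$ and the level $\gamma^{nH}c$, with the directions 1 and 2 possibly exchanged. These operations preserve the form (\ref{layer}) and the condition (\ref{generic}), so it is enough to argue at order 0.

Let $R$ be any rectangle of the above size, and let $\xi$ be as in Lemma \ref{select} with values in the middle third of $I$. The \emph{children} of $R$ along $\xi$ are the $Z$ rectangles
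\[
\tilde R=\{|u-\xi(v_0)|\le\ell/(20q)\}\times\tilde J .
\]
They have disjoint interiors, and they lie in $R$ because $\ell/q=o(\sigma)$. By Lemma \ref{select} they satisfy (C1) and (C2) at order $k$, with the directions exchanged.

Suppose that $R$ also satisfies (C1) and (C2). Together with Lemma \ref{select}(i), this gives $h_{<k}=B+T$ on each child. After rescaling the child to order 0, the derivatives of this function are
\begin{equation}\label{rec}
\eta\,(T'+\partial_uB)\quad\text{along the long side},\qquad\eta\,\partial_vB\quad\text{along the short side}.
\end{equation}
On the middle third of $I$ and on the children, $2.5/\sigma\le|T'|\le\pi/\sigma$. Since $1/\ell=\eta/\sigma$, we obtain the following rule:
\begin{equation}\label{rule}
\text{if $R$ satisfies (C1), (C2) and $|\nabla B|\le C/\ell$, then its children satisfy (C1)--(C3).}
\end{equation}

\emph{Every disc contains a cell.} Start from any rectangle of the right shape and of high enough order inside the disc. Take a child three times in succession, each time along the straight line of slope $\eta$ through the center. The first child satisfies (C1) and (C2), and has $|\nabla B|\le C/\sigma$ by (\ref{basic}). By (\ref{rec}), the second has $|\nabla B|\le C/\ell$. By (\ref{rule}), the third satisfies (C1)--(C3).

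Under (C3), $B$ differs from its value at the center of the rectangle by at most
\begin{equation}\label{osc}
\frac4\ell\cdot\frac\ell{20}+\frac1\ell\cdot\frac\sigma2=\frac15+\frac\eta2 .
\end{equation}
So (C4) holds, with strict inequality, for an open interval of levels $c$.

\emph{Every cell contains $Z$ cells of order $k$ higher, for the same level.} Define $\xi$ by
\begin{equation}\label{xi}
B(\xi(v),v)+T(\xi(v))+bq^{-H}=c .
\end{equation}
On the middle third of $I$, the function $T-b$ runs between $-1/2$ and $1/2$, and $|T'+\partial_uB|$ lies in $[2/\sigma,4/\sigma]$. By (C4), equation (\ref{xi}) has a unique solution there. It is $C^1$, and (C3) gives $\eta/2\le|\xi'|\le2\eta$. The children along $\xi$ satisfy (C1)--(C3) by (\ref{rule}). Equation (\ref{xi}) says that the quantity in (C4) vanishes at the center of each child, so (C4) follows from (\ref{osc}).

\subsubsection{The cells lie along one contour}

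Call the two long sides of a cell its crest side and its trough side. By (C2), (C4), (\ref{basic}) and (\ref{L}), we have $h-c\ge1-\frac13-\frac13>0$ on the crest side. In the same way $h<c$ on the trough side.

\begin{lemma}\label{link}
For the children along (\ref{xi}), the crest side of each child is joined to the crest side of its parent inside $\{h>c\}$. The trough sides are joined inside $\{h<c\}$.
\end{lemma}

\pf Let $u_0=\xi(v_0)$, let $u_+$ be the crest of $I$, and let $v_+$ be the crest of $\tilde J$. Consider a point $(u,v_+)$ with $u$ between $u_0$ and $u_+$, and put $d=|u-u_0|$.

If $s_0\in[\frac13,\frac23]$ and $s\in[0,1]$, then
\[
|\cos\pi s-\cos\pi s_0|=2\sin\frac{\pi(s+s_0)}2\,\sin\frac{\pi|s-s_0|}2\ge|s-s_0| .
\]
Hence $T(u)-T(u_0)\ge d/\sigma$. By (C3), $B$ differs from $B(x_0)$ by at most $\eta d/\sigma+2\eta/q$. The layer $(k,2)$ equals $(b+1)q^{-H}$ along the segment.

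By (C2) and Lemma \ref{select}(i), any other layer of order $0\le j\le k+L$ can be nonzero at our point only if $d>d_j$, that is, only if $\gamma^{-jH}<\gamma^{-LH}d/\sigma$. These layers contribute at most $S\gamma^{-LH}d/\sigma\le d/(3\sigma)$ in absolute value. The orders above $k+L$ contribute at most $q^{-H}/3$. Combining these bounds with (\ref{xi}) gives
\[
h(u,v_+)-c\ge\Big(\frac23-\eta\Big)\frac d\sigma+\frac23q^{-H}-\frac{2\eta}q>0 .
\]
So the segment lies in $\{h>c\}$, and it joins the two crest sides. Reversing the signs treats the troughs. \epf

\noindent\textit{Proof of Proposition \ref{lower}.} Take a cell in the disc and rescale it to order 0. Iterating the construction gives $Z^i$ cells in generation $i$. Let $F$ be the set of points that lie in a cell of every generation.

Give each cell of generation $i$ the mass $Z^{-i}$. These cells have disjoint interiors, and both of their sides are at least $\sigma q^{-i}$. A square of side $\sigma q^{-i}$ therefore meets at most 9 of them and has mass at most $9Z^{-i}$. The mass distribution principle \cite{Falconer} gives $\dim_HF\ge\log Z/\log q$.

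By Lemma \ref{link}, all crest sides lie in one component $U_+$ of $\{h>c\}$, and all trough sides lie in one component $U_-$ of $\{h<c\}$. The cells shrink to points, so $F\subset\overline U_+\cap\overline U_-$. Let $V$ be the component of $\mathbb R^2\setminus\overline U_+$ that contains $U_-$. Then
\[
F\subset\partial V\subset\partial U_+\subset\{h=c\}.
\]
The closed set $\mathbb R^2\setminus V$ is connected, because it consists of the connected set $\overline U_+$ and of other components of its complement, whose closures meet $\overline U_+$. The plane is unicoherent: two closed connected sets that cover it have connected intersection \cite{Kuratowski}. Thus $\partial V=\overline V\cap(\mathbb R^2\setminus V)$ is connected, and $F$ lies in one contour. \epf

\noindent\textit{Proof of Theorem \ref{T2}(a).} Use $G_B$ with $a<\min(\varepsilon/2,1-H)$ and $k$ large. Apply Proposition \ref{lower} to arbitrarily small discs around any point $x$. By continuity of $h$, it gives open intervals of levels arbitrarily close to $h(x)$. \epf

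\subsubsection{All levels in model A}

Let $\Omega$ be the set of levels that admit a cell, of any order, with strict inequality in (C4). This set is open and nonempty. Its levels are attained by $h$, so $h^{-1}(\Omega)$ has positive area.

Replacing $h$ by $h(x+\cdot)-h(x)$ preserves the law of the phases and translates $\Omega$ by $-h(x)$. Hence $\mathbb P(h(x)\in\Omega)=\mathbb P(0\in\Omega)$ for all $x$, and this probability is positive by Fubini's theorem.

Dilation by $\gamma$ shifts the index $n$ of the independent phases and multiplies $\Omega$ by $\gamma^H$. The event $0\in\Omega$ is invariant under this ergodic shift, so it has probability one. The distance from $0$ to $\mathbb R\setminus\Omega$ is then positive, and its law is unchanged by multiplication by $\gamma^H$. It must be infinite. Therefore, for $G_A$, almost surely
\begin{equation}\label{low}
\underline D(c)\ge2-H-a-o(1)\qquad\text{for every }c .
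\end{equation}

\subsection{Upper bound on the fractal dimension}

We stay with model A and the profile $G_A$, which is nonnegative and has maximum 2. Put $k_1=\lceil k+\sqrt k\rceil$ and $k_2=k_1+L$. The next lemma says that a large contour cannot stay out of the packets for many successive orders.

\begin{lemma}\label{active}
Let $z$ lie on a contour of diameter greater than $\gamma^{-n}$. Then some layer of order $j\in[n-k_1,n+L)$ is nonzero at $z$.
\end{lemma}

\pf Choose a grid of squares of side $\gamma^{-n}$ made of lines on which $f_{n,1}$ or $f_{n,2}$ equals $2\gamma^{-nH}$. The contour meets the boundary of a grid square containing $z$, say at $y$. Let $c$ be its level. All layers are nonnegative, so
\[
c=h(y)\ge h_{<n-k_1}(y)+2\gamma^{-nH}.
\]
By (\ref{basic}),
\[
|h_{<n-k_1}(y)-h_{<n-k_1}(z)|\le\frac C\sigma\gamma^{(n-k_1)(1-H)-n}\le\frac C\ell\gamma^{-\sqrt k(1-H)}\gamma^{-nH}=o(1)\gamma^{-nH}.
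\]
If all the layers in the statement vanished at $z$, then (\ref{basic}) and (\ref{L}) would give
\[
c=h(z)\le h_{<n-k_1}(z)+\tfrac13\gamma^{-nH}.
\]
For large $k$ these three inequalities are incompatible. \epf

\noindent\textit{Proof of Theorem \ref{T1}.} Let $x$ be within $\gamma^{-N}$ of a point $z$ on a contour at level $c$ of diameter greater than $4\gamma^{-n_1}$. Then $|h(x)-c|\le C'\gamma^{-NH}$, where $C'$ depends on $G_A$. For $j\le N-k$ we also have
\[
|t_{j,m}(x)-t_{j,m}(z)|\le C/q\le w .
\]
Divide the orders from $n_1$ to $N-k$ into $N/k_2-O(1)$ disjoint windows of length $k_2$. By Lemma \ref{active}, every window contains a layer with $t_{j,m}(x)$ within $2w$ of $\Theta$. Let $E_N(x,c)$ be the event that this holds and that $|h(x)-c|\le C'\gamma^{-NH}$.

For fixed $x$, the numbers $t_{j,m}(x)$ are independent and uniform modulo 1. The windows are therefore independent, and each satisfies its condition with probability at most $4rMk_2w$. Integrating over $c$ first, we find
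\[
\int\mathbb P(E_N(x,c))\,dc\le2C'\gamma^{-NH}(4rMk_2w)^{N/k_2-O(1)} .
\]
Lemma \ref{first} applies with
\[
\beta=H-\frac{\log(4rMk_2w)}{k_2\log\gamma}=H+a+o(1).
\]
So almost surely $\overline D(c)\le2-H-a+o(1)$ for almost every $c$, which matches (\ref{low}). Choose $a\in(0,1-H)$ with $|2-H-a-D|<\varepsilon/2$, and then choose $k$ large. \epf

\subsection{The harmonic surface}

Here $f_{n,m}=\gamma^{-nH}\cos\omega_{n,m}(x)$, with $\omega_{n,m}(x)=2\pi(\gamma^ne_m\cdot x+\phi_{n,m})$. For fixed $x$ these angles are independent and uniform.

\medskip
\noindent\textit{Proof of Theorem \ref{T2}(b).} Let $|y-x|=\gamma^{-n}/2$. Suppose first that $\omega_{j,m}(x)\in2\pi\mathbb Z$ for all $m$ and all $|j-n|\le L_1$. None of these layers increases from $x$ to $y$, and one of the layers $(n,1)$, $(n,2)$ drops by $2\gamma^{-nH}$. By (\ref{basic}), the remaining layers change by at most
\[
C\big(\gamma^{-L_1H}+\gamma^{-L_1(1-H)}\big)\gamma^{-nH}\le\tfrac12\gamma^{-nH}
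\]
for a large enough fixed $L_1$. By continuity and scaling, there is $\delta>0$ such that $h(y)\le h(x)-\gamma^{-nH}$ for all such $y$ whenever these angles are within $\delta$ of $2\pi\mathbb Z$. Call $x$ \emph{$n$-trapped} in that case. This has a fixed probability $p_0>0$, and it is independent for values of $n$ spaced by $2L_1+1$.

Let $x$ be within $\gamma^{-N}$ of a contour at level $c$ of diameter greater than $4\gamma^{-n_1}$. Then $|h(x)-c|\le C\gamma^{-NH}$. For a suitable constant $n_2$ and all $n_1\le n\le N-n_2$, the contour meets the square $|y-x|=\gamma^{-n}/2$, and $|h(x)-c|<\gamma^{-nH}$. So $x$ is not $n$-trapped for any of these $n$. Lemma \ref{first} applies with
\[
\beta=H-\frac{\log(1-p_0)}{(2L_1+1)\log\gamma}>H .
\]
\epf

\noindent\textit{Proof of Theorem \ref{T2}(c).} In this proof constants depend only on $H$. Start at a maximum $u_n$ of $f_{n,1}$, and successively let $u_{j+1}$ be a maximum of $f_{j+1,1}$ nearest to $u_j$. The limit $u_*$ is within $\gamma^{-j}/(2\gamma-2)$ of each $u_j$. Hence
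\[
f_{j,1}(u_*)\ge(1-C\gamma^{-2})\gamma^{-jH}\qquad\text{for all }j\ge n .
\]
Since $M=2$ and $f_{j,2}\ge-\gamma^{-jH}$, we get $h-h_{<n}\ge-C\gamma^{-2-nH}$ on the whole line $u=u_*$. Doing this for every $u_n$, and also in the other direction, produces a grid of mesh at most $2\gamma^{-n}$ on which this bound holds. The minima give a second grid on which $h-h_{<n}\le C\gamma^{-2-nH}$.

Let $x$ be within $\gamma^{-N}$ of a contour at level $c$ of diameter greater than $4\gamma^{-n_1}$. For $n_1\le n\le N$, the contour meets both grids within $3\gamma^{-n}$ of $x$. The gradient bound in (\ref{basic}) then gives
\begin{equation}\label{harm}
|h_{<n}(x)-c|\le C\gamma^{-1}\gamma^{-(n-1)H},\qquad n_1\le n\le N .
\end{equation}
Take this as $E_N(x,c)$. In the integral over $c$, substitute $c'=c-h_{<n_1}(x)$. The condition at $n=n_1$ restricts $c'$ to a fixed bounded interval.

The increments of $h_{<n}(x)$ are $\gamma^{-(n-1)H}X_{n-1}$, where the variables $X_j=\cos\omega_{j,1}(x)+\cos\omega_{j,2}(x)$ are independent. Their density is the convolution of two arcsine laws and is at most $C\log(4/|t|)$ on $[-2,2]$. For fixed $c'$, each further condition in (\ref{harm}) therefore has probability at most $C\gamma^{-1}\log\gamma$, given the earlier increments. Lemma \ref{first} applies with $\beta=1-\log(C\log\gamma)/\log\gamma$. \epf

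\section{Conclusion}

For fixed $H$, $\gamma$ and $M$, the contour dimension of a WM surface can be tuned, to any accuracy, over the entire admissible interval $[1,2-H]$. The controlling quantity is the width $w=\gamma^{-ka}$ of the packets of the profile, which gives $D_f=2-H-a+o(1)$. The roughness exponent does not fix $D_f$, and by Corollary 1 neither does the full two point function.

It follows that the two relations (\ref{KH}) and the value $x_l=1/2$ cannot all hold for a general profile, at any $H$. If one accepts (\ref{KH}), then $x_l=2-H/2-D_f$ fills $[H/2,1-H/2]$ densely and $\tau$ fills $[2,3-H]$ densely. This last statement is conditional on those relations, which we have not proved.

Our lower bounds concern the largest dimension among the contours of a level, and we have not shown that all contours share it. The combs are also far from the simple profiles simulated in \cite{GR}, so our results do not contradict the measurements reported there. They show that those measurements do not extend to all $G$ and $\gamma$. The value of $D_f$ for the harmonic surface at $M=20$ and $\gamma=1.5$ remains open, and so does the problem of finding a mixing condition that restores universality.

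\begin{thebibliography}{99}
\bibitem{Sornette} D. Sornette, Phys. Rep. \textbf{297}, 239 (1998).
\bibitem{BL} M. V. Berry and Z. V. Lewis, Proc. R. Soc. Lond. A \textbf{370}, 459 (1980).
\bibitem{AB} M. Ausloos and D. H. Berman, Proc. R. Soc. Lond. A \textbf{400}, 331 (1985).
\bibitem{IK} M. B. Isichenko and J. Kalda, J. Nonlinear Sci. \textbf{1}, 255 (1991).
\bibitem{KH} J. Kondev and C. L. Henley, Phys. Rev. Lett. \textbf{74}, 4580 (1995).
\bibitem{KHS} J. Kondev, C. L. Henley and D. G. Salinas, Phys. Rev. E \textbf{61}, 104 (2000).
\bibitem{GR} M. Ghasemi Nezhadhaghighi and M. A. Rajabpour, Phys. Rev. E \textbf{83}, 021122 (2011), arXiv:1011.1118.
\bibitem{Pete} G. Pete, Ann. Probab. \textbf{36}, 1711 (2008), arXiv:math/0507457.
\bibitem{MK} I. Mandre and J. Kalda, \textit{Monte-Carlo study of scaling exponents of rough surfaces and correlated percolation}, arXiv:1105.2974.
\bibitem{HRMV} S. Hosseinabadi, M. A. Rajabpour, M. Sadegh Movahed and S. M. Vaez Allaei, \textit{Universality and conformal non-invariance in self-affine rough surfaces}, arXiv:1304.2219.
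\bibitem{CLAH} C. P. de Castro, M. Lukovi\'c, R. F. S. Andrade and H. J. Herrmann, \textit{The influence of statistical properties of Fourier coefficients on random surfaces}, arXiv:1708.09676.
\bibitem{Hmulti} S. Hosseinabadi, M. A. Rajabpour, M. Sadegh Movahed and S. M. Vaez Allaei, Phys. Rev. E \textbf{85}, 031113 (2012).
\bibitem{Kalda} J. Kalda, \textit{Gradient-limited surfaces}, arXiv:cond-mat/0203593.
\bibitem{DCM} C. De Lellis, M.-Y. Chang and S. Mayboroda, \textit{Level sets of fractional Sobolev functions}, arXiv:2607.03342.
\bibitem{ES} C. Esser and S. Seuret, \textit{Prescription of Hausdorff dimension of level sets for H\"older continuous functions}, arXiv:2612.26981.
\bibitem{Isichenko} M. B. Isichenko, Rev. Mod. Phys. \textbf{64}, 961 (1992).
\bibitem{AV} S. Armstrong and V. Vicol, \textit{Anomalous diffusion by fractal homogenization}, arXiv:2305.05048.
\bibitem{MW} R. D. Mauldin and S. C. Williams, Trans. Amer. Math. Soc. \textbf{298}, 793 (1986).
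\bibitem{Hunt} B. R. Hunt, Proc. Amer. Math. Soc. \textbf{126}, 791 (1998).
\bibitem{Falconer} K. Falconer, \textit{Fractal Geometry: Mathematical Foundations and Applications} (Wiley, 2003), Ch. 4.
\bibitem{Kuratowski} K. Kuratowski, \textit{Topology}, Vol. II (Academic Press, 1968), \S57.
\end{thebibliography}

\end{document}
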